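\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false, pdfborder={0 0 0}]{hyperref}

\newcommand{\N}{\mathbb N}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pten}{\widehat{\otimes}_\pi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ejem}[thm]{Example}
\numberwithin{equation}{section}

\title[Optimal tensor representations by greedy subtraction]{Optimal tensor representations in $L_1(\mu,Y)$ by greedy subtraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B04; 46B20; 46B28}
\keywords{Projective norm-attainment; Bochner integrable functions; Convex series; Proximinality.}

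\begin{document}

\begin{abstract}
Garc\'ia-Lirola and Guerrero-Viu proved, by means of measurable selection theorems, that every function in $L_1(\mu,Y)$ attains its projective norm when $Y$ is countably convexly generated. We obtain an optimal representation from an explicit recursion: each generator is visited once, and its largest admissible multiple is subtracted. The proof needs only the triangle inequality and monotone convergence, and it treats all measures at once. We also give a self-contained proof of their companion theorem on quotients with a weakly countably determined proximinal kernel.
\end{abstract}

\maketitle

\section{Introduction}

The projective norm of a tensor $u\in X\pten Y$ is the infimum of $\sum_n\norm{x_n}\norm{y_n}$ over all expansions $u=\sum_n x_n\otimes y_n$. Following \cite{DJRR}, the tensors for which this infimum is a minimum are called norm-attaining, and they form the set $\NA_\pi(X\pten Y)$. A basic problem is to decide when this set is the whole space. Here are some of the known answers.
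\begin{enumerate}
\item Every tensor attains its norm if both factors are finite-dimensional, or if one of them is $\ell_1(\Gamma)$ \cite[Propositions 3.5 and 3.6]{DJRR}. Further positive results, mostly for dual spaces, appear in \cite{GGR,HKMR}.
\item This can fail for reflexive factors \cite{HKMR,Jung}, for instance in $\ell_p\pten\ell_q$ when $1<p,q<\infty$ and $1/p+1/q<1$.
\item It fails in $L_1(\mu)\pten Y$ if $\mu$ is not purely atomic and $Y$ is strictly convex of dimension at least two \cite[Section 3]{GG}.
\end{enumerate}

This note concerns the main result of Garc\'ia-Lirola and Guerrero-Viu \cite{GG}. It consists of two statements about real Banach spaces and an arbitrary measure $\mu$.
\begin{itemize}
\item[(A)] If $Y$ is countably convexly generated (Definition \ref{def:CCG}), then all tensors in $L_1(\mu)\pten Y$ attain their norm \cite[Theorem 5.4]{GG}.
\item[(B)] If all tensors in $L_1(\mu)\pten X$ attain their norm, the same is true when $X$ is replaced by its quotient by a weakly countably determined proximinal subspace \cite[Theorem 5.7]{GG}.
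\end{itemize}
Statement (A) is the one behind their applications to $c_0(\Gamma)$, to $L_\infty(\nu)$, to $C(K)$ with $K$ totally disconnected, and to Lipschitz-free spaces over complete scattered metric spaces.

The hypothesis of (A) gives an optimal expansion of each value $u(\omega)$ of a function $u\in L_1(\mu,Y)$. The difficulty is to make the coefficients measurable in $\omega$. We know of two earlier proofs, both in \cite{GG}, and both reduce to complete finite measures and then call on a selection theorem. The first deduces (A) from (B), and (B) from the theorem of Cascales and Raja \cite{CR} on proximinality in Bochner spaces. The second, sketched in \cite[Remark 5.8]{GG}, uses the selection theorem for Souslin sets \cite[Theorem 6.9.2]{Bogachev}.

We show that no selection is needed. Go through the generators $e_1,e_2,\ldots$ in order, and subtract from the current remainder the largest multiple $te_n$ that lowers its norm by $t$. This largest $t$ is an upper semicontinuous function of the remainder, which settles measurability. The triangle inequality then shows that the limiting remainder cannot involve any $e_n$, so it is zero.

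The single subtraction step is classical. The largest weight of a given point in a convex decomposition underlies the $\lambda$-function of Aron and Lohman \cite{AL}. Removing vertices one at a time is a familiar way to decompose a point of a polytope; compare Kalman's construction of barycentric coordinates \cite{Kalman}. The closest precedent in Banach spaces is the theorem of Aron, Lohman and Su\'arez \cite{ALS}, which passes from one subtraction to a full convex series for an individual vector (see also \cite[Remark 5.2]{GG}). What we add is that one pass, in an order independent of the vector, is enough, and that this removes the measurability problem from (A).

The note is arranged as follows. Section \ref{sect:prelim} fixes the conventions. Section \ref{sect:CCG} contains the whole proof of (A), and shows that the coefficients are Borel functions on $Y$ which do not depend on $\mu$. Section \ref{sect:quotients}, which is independent of Section \ref{sect:CCG}, proves (B). There we replace the appeal to \cite{CR} by two short lemmas, proved in full.

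\section{Notation and Preliminaries}\label{sect:prelim}

All Banach spaces are real and all subspaces are closed. The unit ball and unit sphere of $Y$ are $B_Y$ and $S_Y$.

\subsection{Measure theory}
A measure space $(\Omega,\Sigma,\mu)$ need not be complete or $\sigma$-finite. We call a map from $\Omega$ into a Banach space \emph{measurable} if its range is separable and preimages of Borel sets lie in $\Sigma$. Sums and pointwise limits of sequences of measurable maps are measurable. Each element of the Bochner space $L_1(\mu,Y)$ has a measurable representative, and we always work with one.

\subsection{Projective tensor product and norm-attainment}
We use two textbook facts \cite[Chapter 2]{Ryan}. First, each $u\in X\pten Y$ has an expansion $u=\sum_n x_n\otimes y_n$ with $\sum_n\norm{x_n}\norm{y_n}<\infty$, and $\norm u$ is the infimum of these sums. An expansion realizing the infimum is an \emph{optimal representation}. Second, identifying $f\otimes y$ with the function $\omega\mapsto f(\omega)y$ gives an isometry of $L_1(\mu)\pten Y$ onto $L_1(\mu,Y)$.

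\section{Norm-attainment in \texorpdfstring{$L_1(\mu,Y)$}{L1(mu,Y)} with \texorpdfstring{$Y$}{Y} countably convexly generated}\label{sect:CCG}

We state \cite[Definition 5.1]{GG} in its homogeneous form.

\begin{defi}\label{def:CCG}
A Banach space $Y$ is \emph{countably convexly generated} (CCG), with generators $(e_n)_{n=1}^\infty\subseteq S_Y$, if every $y\in Y$ can be written as
\begin{equation}\label{eq:CCG}
y=\sum_{n=1}^\infty a_ne_n,\qquad\text{where } a_n\geq0 \text{ and } \sum_{n=1}^\infty a_n=\norm y.
\end{equation}
\end{defi}

\begin{thm}[{\cite[Theorem 5.4]{GG}}]\label{thm:CCG}
If $Y$ is CCG, then for every measure space $(\Omega,\Sigma,\mu)$,
\[\NA_\pi(L_1(\mu)\pten Y)=L_1(\mu)\pten Y.\]
\end{thm}

\begin{proof}
Let $(e_n)$ be generators. For $y\in Y$, the function $t\mapsto\norm{y-te_n}+t$ is continuous, non-decreasing and unbounded on $[0,\infty)$, and its value at $0$ is $\norm y$. So we may define
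\[m_n(y)=\max\{t\geq0:\norm{y-te_n}\leq\norm y-t\},\]
and equality holds at $t=m_n(y)$. The function $m_n$ is Borel, because for each $t\geq0$ the set $\{m_n\geq t\}=\{y:\norm{y-te_n}\leq\norm y-t\}$ is closed. Thus, given $u\in L_1(\mu,Y)$, the recursion
\begin{equation}\label{eq:recursion}
r_0=u,\qquad f_n=m_n\circ r_{n-1},\qquad r_n=r_{n-1}-f_ne_n
\end{equation}
defines measurable maps $f_n\colon\Omega\to[0,\infty)$ and $r_n\colon\Omega\to Y$.

In this paragraph all functions are evaluated at a fixed $\omega\in\Omega$. We have $\norm{r_n}=\norm{r_{n-1}}-f_n$. Hence $\sum_nf_n\leq\norm{r_0}$, the vectors $r_n$ converge to some $r\in Y$, and
\[\norm{r_n-r}\leq\sum_{k>n}f_k=\norm{r_n}-\norm r.\]
Expand $r=\sum_na_ne_n$ as in \eqref{eq:CCG}. Then $\norm{r-a_ne_n}\leq\sum_{k\neq n}a_k=\norm r-a_n$, so
\begin{align*}
\norm{r_{n-1}-(f_n+a_n)e_n}&\leq\norm{r_n-r}+\norm{r-a_ne_n}\\
&\leq\norm{r_n}-a_n=\norm{r_{n-1}}-(f_n+a_n).
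\end{align*}
The maximality of $f_n$ forces $a_n=0$. This holds for all $n$, so $r=0$.

We have shown that, for every $\omega\in\Omega$,
\begin{equation}\label{eq:pointwise}
u(\omega)=\sum_{n=1}^\infty f_n(\omega)e_n\qquad\text{and}\qquad\norm{u(\omega)}=\sum_{n=1}^\infty f_n(\omega).
\end{equation}
By monotone convergence, $\sum_n\norm{f_n}\norm{e_n}=\norm u$. So the series $\sum_nf_n\otimes e_n$ converges absolutely in $L_1(\mu,Y)$, its sum is $u$ by \eqref{eq:pointwise}, and it is an optimal representation.
\end{proof}

The measure was used only in the last two sentences. The argument therefore gives Borel coefficients, whereas the selection in \cite[Remark 5.8]{GG} is measurable for the $\sigma$-algebra generated by the Souslin sets.

\begin{coro}
If $Y$ is CCG with generators $(e_n)$, there are Borel functions $\lambda_n\colon Y\to[0,\infty)$ such that $y=\sum_n\lambda_n(y)e_n$ and $\norm y=\sum_n\lambda_n(y)$ for all $y\in Y$. For every $\mu$ and every $u\in L_1(\mu,Y)$, the representation $u=\sum_n(\lambda_n\circ u)\otimes e_n$ is optimal.
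\end{coro}

\begin{proof}
Let $\lambda_n$ be the coefficients produced by \eqref{eq:recursion} when $\Omega=Y$ carries its Borel $\sigma$-algebra and $r_0$ is the identity. The two identities are \eqref{eq:pointwise}. For a general $u$, the recursion produces $f_n=\lambda_n\circ u$.
\end{proof}

\begin{ejem}
Let $K$ be compact, metrizable and totally disconnected. The continuous functions $e_n\colon K\to\{-1,1\}$ are generators of $C(K)$ \cite[Example 5.3]{GG}. Since $\norm{y-te_n}$ is the larger of $\max_K(e_ny)-t$ and $t-\min_K(e_ny)$, the step in \eqref{eq:recursion} has the closed form
\[m_n(y)=\tfrac12\Big(\norm y+\min_K(e_ny)\Big).\]
\end{ejem}

\section{Norm-attainment and quotient operators}\label{sect:quotients}

A \emph{quotient operator} is a linear surjection $Q\colon X\to Y$ between Banach spaces with $\norm{Qx}=\dist(x,\ker Q)$ for all $x$. A subspace $Z\subseteq X$ is \emph{proximinal} if each $x\in X$ has a nearest point in $Z$. A Banach space $Z$ is \emph{weakly countably determined} (WCD) if there is a countable family $\mathcal K$ of weak$^*$ compact subsets of $Z^{**}$ such that, whenever $z\in Z$ and $\xi\in Z^{**}\setminus Z$, some member of $\mathcal K$ contains $z$ and omits $\xi$ (see \cite[Chapter VI]{DGZ}).

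\begin{thm}[{\cite[Theorem 5.7]{GG}}]\label{thm:quotient}
Let $Q\colon X\to Y$ be a quotient operator whose kernel is WCD and proximinal. For every measure space $(\Omega,\Sigma,\mu)$,
\[\NA_\pi(L_1(\mu)\pten X)=L_1(\mu)\pten X\ \Longrightarrow\ \NA_\pi(L_1(\mu)\pten Y)=L_1(\mu)\pten Y.\]
\end{thm}

As in \cite{GG}, the plan is to lift a function to $X$ without increasing its norm, which amounts to choosing nearest points in $\ker Q$ measurably. That this can be done is due to Mendoza \cite{Mendoza} for separable subspaces and to Cascales and Raja \cite{CR} for WCD ones. We need the choice only almost everywhere and for one function at a time, and two lemmas provide it. The first reduces to a separable subspace, by the usual cluster point argument for countably determined spaces.

\begin{lema}\label{lema:separable}
Let $Z$ be a WCD proximinal subspace of $X$, and let $S\subseteq X$ be separable. Then some separable subspace $E\subseteq Z$ contains, for each $x\in S$, a point $z$ with $\norm{x-z}=\dist(x,Z)$.
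\end{lema}

\begin{proof}
We may assume that $\mathcal K$ contains the balls $nB_{Z^{**}}$, $n\in\N$, and is closed under finite intersections. Choose any nearest point $p(x)\in Z$ for each $x\in S$. For $K\in\mathcal K$, let $D_K$ be a countable dense subset of $\{x\in S:p(x)\in K\}$. Let $E$ be the closed linear span of the countable set $\bigcup_Kp(D_K)$.

Fix $x\in S$. Successively intersecting the members of $\mathcal K$ that contain $p(x)$, we get $K_1\supseteq K_2\supseteq\cdots$ in $\mathcal K$ with $p(x)\in\bigcap_jK_j\subseteq Z$. Pick $x_j\in D_{K_j}$ with $x_j\to x$. By compactness, $(p(x_j))_j$ has a weak$^*$ cluster point $z\in\bigcap_jK_j$. As $z\in Z$, it is a weak cluster point. Subspaces and closed balls are weakly closed, so $z\in E$ and
\[\norm{x-z}\leq\limsup_j\norm{x-p(x_j)}=\lim_j\dist(x_j,Z)=\dist(x,Z).\qedhere\]
\end{proof}

The second lemma combines two classical devices: the leftmost branch from von Neumann's selection theorem, and the measurable hulls used to show that the Souslin operation preserves measurability (see \cite[Sections 18 and 29]{Kechris}).

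\begin{lema}\label{lema:measurable}
Let $E$ be a separable subspace of $X$ and let $w\in L_1(\mu,X)$. Suppose that each $w(\omega)$ has a nearest point $p(\omega)$ in $E$. Then there is a measurable $z\colon\Omega\to E$ with $\norm{w(\omega)-z(\omega)}=\dist(w(\omega),E)$ for $\mu$-almost every $\omega$.
\end{lema}

\begin{proof}
Let $(d_k)$ be dense in $E$, and let $\nu$ be the finite measure $\nu(B)=\int_B\norm{w(\omega)}\,d\mu$. For a finite sequence $s=(s_1,\ldots,s_n)$ in $\N$, consider the possibly non-measurable set
\[A_s=\{\omega:\norm{p(\omega)-d_{s_i}}\leq2^{-i}\text{ for }1\leq i\leq n\}.\]
Then $A_\emptyset=\Omega$ and $A_s=\bigcup_kA_{(s,k)}$. Let $H_s\in\Sigma$ be a superset of $A_s$ of least $\nu$-measure (intersect a minimizing sequence). Shrinking $H_s$, we may assume that $H_s=\emptyset$ if $A_s=\emptyset$ and that, for $n\geq1$,
\begin{equation}\label{eq:hull}
\norm{w(\omega)-d_{s_n}}\leq\dist(w(\omega),E)+2^{-n}\qquad(\omega\in H_s),
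\end{equation}
since this inequality defines a measurable set containing $A_s$. The measurable set $H_s\cap\bigcup_kH_{(s,k)}$ also contains $A_s$. By minimality,
\[N=\bigcup_s\Big(H_s\setminus\bigcup_kH_{(s,k)}\Big)\]
is $\nu$-null. This means that $w=0$ $\mu$-almost everywhere on $N$, so we put $z=0$ there.

For $\omega\notin N$, start from $H_\emptyset=\Omega$ and let $k_n(\omega)$ be the least $k$ such that $\omega\in H_{(k_1(\omega),\ldots,k_{n-1}(\omega),k)}$. By induction, each $k_n$ is well defined and measurable on $\Omega\setminus N$. The set $A_{(k_1(\omega),\ldots,k_{n+1}(\omega))}$ is non-empty, whence
\[\norm{d_{k_n(\omega)}-d_{k_{n+1}(\omega)}}\leq2^{-n}+2^{-n-1}.\]
So $z(\omega)=\lim_nd_{k_n(\omega)}$ exists in $E$ and depends measurably on $\omega$. By \eqref{eq:hull}, it is a nearest point to $w(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
Composition with $Q$ is a contraction from $L_1(\mu,X)$ to $L_1(\mu,Y)$ which sends $f\otimes x$ to $f\otimes Qx$. Given $u\in L_1(\mu,Y)$, write $u=\sum_nf_n\otimes y_n$ with $\sum_n\norm{f_n}\norm{y_n}<\infty$. Choose $x_n\in X$ with $Qx_n=y_n$ and $\norm{x_n}\leq2\norm{y_n}$. Then $w=\sum_nf_n\otimes x_n\in L_1(\mu,X)$ satisfies $Q\circ w=u$.

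Apply Lemma \ref{lema:separable} to $Z=\ker Q$ and $S=w(\Omega)$, and then Lemma \ref{lema:measurable} to the resulting subspace $E$. We obtain a measurable $z\colon\Omega\to\ker Q$ such that
\[\norm{w(\omega)-z(\omega)}=\dist(w(\omega),\ker Q)=\norm{u(\omega)}\qquad\mu\text{-a.e.}\]
Thus $v=w-z$ lies in $L_1(\mu,X)$, with $Q\circ v=u$ and $\norm v=\norm u$. By hypothesis, $v$ has an optimal representation $\sum_ng_n\otimes x'_n$. Then $u=\sum_ng_n\otimes Qx'_n$, and this representation is optimal because $\sum_n\norm{g_n}\norm{Qx'_n}\leq\norm v=\norm u$.
\end{proof}

\end{document}
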